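\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Loss of Memory and Length of Quantum Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Matsumoto proved that every inhomogeneous quantum Markov process on $\mathbb{C}^d$ converges in Le Cam distance. We bound the length of its trajectory. The first $N$ steps have total length at most $C_d(\log 2N)^{\alpha}$, where $\alpha=\min\{d^2-2,\,4d-6\}$. This holds for all channels and all initial families, and also in diamond norm. Entropic recoverability inequalities give only $O(\sqrt N)$. In particular, the trajectory has finite $p$-variation for every $p>1$. Logarithms cannot be avoided: for classical chains with $d$ states the largest possible length has exact order $(\log N)^{d-2}$, and a three-state chain can have infinite length.

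\section{Introduction}

A classical Markov process acts on an initial distribution by a sequence of stochastic matrices. A quantum one acts on an initial density matrix by a sequence $\Gamma_1,\Gamma_2,\dots$ of channels, that is, completely positive (CP) and trace preserving maps. Write
\[
\Gamma_{n,m}:=\Gamma_n\cdots\Gamma_{m+1},\qquad \Gamma_{m,m}:=\id .
\]
A family $\cE_0=\{\rho_\theta;\theta\in\Theta\}$ of initial states becomes $\cE_n:=\Gamma_{n,0}(\cE_0)$ at time $n$. The states may move forever. Matsumoto \cite{Mat}, extending the classical work of Lindqvist \cite{Lin}, identified families that channels can convert into each other. He proved that in finite dimension the classes $[\cE_n]$ always converge in the Le Cam distance $\Delta$.

There is no uniform rate in this theorem, since a process can stay idle as long as it likes. One can still ask how far the trajectory travels. The increment $\Delta(\cE_{n-1},\cE_n)$ is the error of the best attempt to undo the $n$-th step. How large can the sum of these errors be? Theorem \ref{th:main} gives, in dimension $d$,
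\[
\sum_{n=1}^N\Delta(\cE_{n-1},\cE_n)\le C_d\,(\log 2N)^{\min\{d^2-2,\,4d-6\}} .
\]
This implies Matsumoto's convergence theorem, together with a uniform bound on the number of jumps of any given size (Theorem \ref{th:var}). Theorem \ref{th:classical} shows that the exponent must be at least $d-2$.

The best earlier bound that we know comes from the recoverability inequalities of \cite{FR,JRSWW}. Applied to the Choi states of $\Gamma_{n,0}$, they bound the squared increments by a constant times the decrements of the mutual information. This gives finite $2$-variation and length $O(\sqrt N)$. Kuramochi \cite{Kur} extended the existence of the limit, as an infimum in the randomization order, to von Neumann algebras, without estimates. Error bounds that are linear, rather than of square root type, are known for a single channel that is almost idempotent \cite{Kit} or almost reversible \cite{Pic}. Here the steps need be neither, and their errors have to be summed.

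The exponent $d-2$ has a classical precedent in the coin theorem for read-once branching programs of width $d$ \cite{BV,Ste} and in the related bound on first order Fourier coefficients \cite[Theorem B.1]{SVW}. The classical case of our result is a counterpart of these, and we claim no novelty for that exponent. The new part is the quantum upper bound. It cannot be obtained from a quantum coin theorem, because a single qubit detects arbitrarily small biases \cite{AD}. Our induction on the rank is in the spirit of the induction on the width in \cite{Ste,SVW} and of Simon's factorization forests \cite{Sim}.

\section{Deficiency and relative error of reversal}

Let $\cH=\mathbb{C}^d$ with $d\ge2$. For families $\cE=\{\rho_\theta\}$ and $\mathcal F=\{\sigma_\theta\}$ on $\cH$, put
\[
\delta(\cE,\mathcal F):=\inf_\Lambda\sup_\theta\|\Lambda(\rho_\theta)-\sigma_\theta\|_1,\qquad
\Delta(\cE,\mathcal F):=\max\{\delta(\cE,\mathcal F),\delta(\mathcal F,\cE)\},
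\]
where $\Lambda$ runs over the channels on $\cB(\cH)$. For every initial family,
\begin{equation}\label{deltan}
\Delta(\cE_{n-1},\cE_n)\le\delta_n:=\min_\Lambda\|\Lambda\Gamma_{n,0}-\Gamma_{n-1,0}\|_\diamond .
\end{equation}

The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $d$, unless we say otherwise. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|_2$. For a linear map $T$ on matrices, $\|T\|$ is the corresponding operator norm, $s_1(T)\ge s_2(T)\ge\cdots$ are the singular values (continued by zeros), and $T^+$ is the Moore--Penrose inverse. A channel has $\|T\|\le\sqrt d$. We write $T\le T'$ if $T'-T$ is CP, and $\Ad(k)(X):=kXk^*$.

Let $\Omega(X):=(\tr X)1/d$. A channel is \textit{$\kappa$-regular} if it is $\ge\Omega/\kappa$. This property survives composition with any channel on the right, and the last factor of a product therefore passes it on to the product. A \textit{word} $w=(\Gamma_1,\dots,\Gamma_N)$ is a finite sequence of channels, its \textit{letters}, and $\Gamma_w$ is its product. Subwords consist of consecutive letters. A \textit{$\kappa$-word} has at most $\kappa$ letters, all $\kappa$-regular. Unless stated otherwise, $\kappa\ge\lambda\ge2d$.

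The induction needs a stronger notion of reversal than (\ref{deltan}). It is multiplicative, and it involves both a past channel $C$ and a future channel $P$. Let $\tau(P,\Gamma,C)$ be the infimum of those $\epsilon\in(0,1]$ for which some CP map $R$ satisfies
\begin{equation}\label{tau}
(1-\epsilon)C\le R\Gamma C\le C,\qquad (1-\epsilon)P\le P\Gamma R\le P .
\end{equation}
The map $R$ need not preserve the trace, and $R=0$ shows $\tau\le1$. Define
\[
L(P,w,C):=\sum_{n=1}^N\tau(P\Gamma_{N,n},\Gamma_n,\Gamma_{n-1,0}C),\qquad L(w):=L(\id,w,\id).
\]
Condition (\ref{tau}) persists when the past or the future is prolonged. Hence $L(P,w,C)\le L(w)$, and $L(w)$ is subadditive when $w$ is cut into subwords.

We also need to reverse all maps comparable to a given channel $Z$. For $Z\le Y\le2Z$, take the infimum of those $h>0$ for which some CP map $T$ satisfies
\begin{equation}\label{h}
-hC\le(TY-\id)C\le hC,\qquad -hP\le P(YT-\id)\le hP .
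\end{equation}
Let $h(P,Z,C)$ be the supremum of this infimum over $Y$. Again $h(P,Z,C)\le1$.

\begin{lemma}\label{lem:block}
$L(P,w,C)\le4\,h(P,\Gamma_w,C)\,L(w)$.
\end{lemma}

\begin{proof}
Fix a letter $\Gamma$, and let $\Psi$ and $\Xi$ be the products before and after it, so that $Z:=\Gamma_w=\Xi\Gamma\Psi$. Take $R$ and $\epsilon$ satisfying (\ref{tau}) for $(\Xi,\Gamma,\Psi)$, and replace $R$ by $(1-\epsilon)R$. The remainders $\Psi':=\Psi-R\Gamma\Psi$ and $\Xi':=\Xi-\Xi\Gamma R$ then satisfy
\[
\epsilon\Psi\le\Psi'\le2\epsilon\Psi,\qquad \epsilon\Xi\le\Xi'\le2\epsilon\Xi .
\]
Thus $Y:=\epsilon^{-1}\Xi\Gamma\Psi'=\epsilon^{-1}\Xi'\Gamma\Psi$ lies between $Z$ and $2Z$. Given $h>h(P,Z,C)$, choose $T$ as in (\ref{h}) and put $R':=R+\epsilon^{-1}\Psi'T\Xi'$. This map is CP, and
\[
R'\Gamma\Psi-\Psi=\Psi'(TY-\id),\qquad \Xi\Gamma R'-\Xi=(YT-\id)\Xi' .
\]
So $R'\Gamma\Psi C$ lies between $(1\mp2\epsilon h)\Psi C$, and $P\Xi\Gamma R'$ lies between $(1\mp2\epsilon h)P\Xi$. Dividing $R'$ by $1+2\epsilon h$ gives $\tau(P\Xi,\Gamma,\Psi C)\le4\epsilon h$. Take infima and sum over the letters.
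\end{proof}

\section{Sequences of almost constant rank}

The next lemma is the core of the proof. It uses Lemmas \ref{lem:cut} and \ref{lem:idem} of the appendices.

\begin{lemma}\label{lem:key}
Let $(Z_1,\dots,Z_J)$ be a $\kappa$-word and let $C,P$ be $\lambda$-regular channels. Suppose that
\[
s_{r+1}(Z_n)\le\kappa^{-3}\ \text{ for all } n,\qquad s_r(Z_{J,0})\ge\lambda^{-3}.
\]
Then $h_n:=h(PZ_{J,n},Z_n,Z_{n-1,0}C)$ satisfies $\sum_nh_n\lesssim\log\lambda$.
\end{lemma}

\begin{proof}
\textit{Step 1. A change of metric.} Let $\ch(T):=\sum_{k,l}T(|k\rangle\langle l|)\otimes|k\rangle\langle l|$ be the Choi matrix, and put
\[
X_n:=\ch(Z_{n,0}C),\qquad U_n:=\ch\big((PZ_{J,n})^*\big).
\]
Then $(Z_n\otimes\id)X_{n-1}=X_n$ and $(Z_n^*\otimes\id)U_n=U_{n-1}$. All eigenvalues of these matrices lie in $[1/(d\kappa),d]$. Those of $X_0$ and $U_J$ are at least $1/(d\lambda)$. On $\cK:=(\cH\otimes\cH)\oplus(\cH\otimes\cH)=\cH\otimes\mathbb{C}^{2d}$, define
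\[
S_n:=X_n^{-1/2}\oplus U_n^{1/2},\qquad \cA_{nm}:=S_n(\cB(\cH)\otimes1)S_m^{-1}.
\]
For times $m,n$ in either order and a linear map $T$ on $\cB(\cH)$, we call
\[
\hat T:=\Ad(S_n)(T\otimes\id)\Ad(S_m^{-1})
\]
\textit{admissible from $m$ to $n$}. Admissible maps compose. Their Choi matrices are exactly the operators living on the subspace that corresponds to $\cA_{nm}$. The map $\hat T$ is CP if and only if $T$ is, and then its Kraus operators lie in $\cA_{nm}$. Put $\hat r:=4d^2r$. We record four facts.

\begin{itemize}
\item[(a)] $\|\hat Z_{n,m}\|\le2d^2$ for $m\le n$. Indeed, its Kraus operators $k\oplus k'$ satisfy $\sum kk^*=1$ and $\sum k'^*k'=1$.

\item[(b)] For $m<n$, the map $\hat Z_{n,m}$ is within $O(1/\kappa)$ of an admissible map of rank at most $\hat r$. Indeed, $s_{r+1}(Z_{n,m})\lesssim\kappa^{-3}$ and $\|\hat T\|\lesssim\kappa^2\|T\|$.

\item[(c)] $s_{\hat r}(\hat Z_{J,0})\gtrsim\lambda^{-5}$, because $\|S_0\|,\|S_J^{-1}\|\lesssim\lambda^{1/2}$.

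\item[(d)] Let $1<n<J$. Suppose that for each $Y$ between $Z_n$ and $2Z_n$ there is a CP map $\hat T$, admissible from $n$ to $n-1$, with
\[
\|(\hat T\hat Y-\id)\hat Z_{n-1}\|+\|\hat Z_{n+1}(\hat Y\hat T-\id)\|\le\eta .
\]
Then $h_n\lesssim\eta$.
\end{itemize}
To see (d), apply the first map to $1\oplus0$. The result is
\[
X_{n-1}^{-1/2}\,\ch\big((TY-\id)Z_{n-1,0}C\big)\,X_{n-1}^{-1/2}\oplus0 ,
\]
and a bound on its norm gives the first condition in (\ref{h}). Applying the adjoint of the second map to $0\oplus1$ gives the second condition.

\textit{Step 2. Reduction to one interval.} By (a), (c) and Lemma \ref{lem:cut}, for each $\gamma>0$ we can cut $[0,J]$ into $O_\gamma(\log\lambda)$ single steps and $\gamma$-returns of rank $\hat r$ for the sequence $(\hat Z_n)$. It therefore suffices to find $\gamma$ and $K$, depending only on $d$, such that
\begin{equation}\label{claim}
\sum_{i<n\le j}h_n\le K\quad\text{for every such $\gamma$-return }[i,j].
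\end{equation}
Suppose there are none. Then there is a sequence of instances, with $r$ fixed, along which $\gamma\to0$ and the sum in (\ref{claim}) tends to infinity. Since the sum is at most $J\le\kappa$, also $\kappa\to\infty$. Pass to a subsequence along which the three maps in the definition of a return converge, say to $F_\infty$, $\Pi=\lim\hat Z_{j,i}$ and $G_\infty$. By (b) and Remark \ref{rem:limit}, $\Pi$ is a CP idempotent of rank $\hat r$, and
\[
\Pi=F_\infty(G_\infty F_\infty)^+G_\infty .
\]
We will show that the sum stays bounded along this subsequence. From now on constants may depend on $\Pi$, and we consider only late terms of the subsequence.

\textit{Step 3. A code for the whole interval.} By (b) there are admissible maps $F'\to F_\infty$ and $G'\to G_\infty$ of rank $\hat r$ that replace the outer maps of the return. The map $H:=G'\hat Z_{j,i}F'$ also has rank $\hat r$, so $F'H^+G'\to\Pi$.

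Because the three ranks agree, $F'H^-G'$ is the same for all $H^-$ with $HH^-H=H$. One such $H^-$ is admissible: take it in the original coordinates. Hence $F'H^+G'$ is admissible from $j$ to $i$. Take the Hermitian part of its Choi matrix, and then the positive part of that. This gives a CP map $R_0$, admissible from $j$ to $i$, with $R_0\to\Pi$.

Let $z_1,\dots,z_\ell$ be the idempotents that Lemma \ref{lem:idem} provides for $\Pi$. The Kraus operators of $R_0\hat Z_{j,i}$ obtained from the square root of its Choi matrix lie in $\cA_{ii}$, and they converge to Kraus operators of $\Pi$. So there are $z\in\cA_{ii}$ with $z\to\sum_aa\,z_a$. The Riesz projections $f_a$ of $z$ for the spectrum near $a=1,\dots,\ell$ lie in the algebra $\cA_{ii}$, annihilate each other, and converge to $z_a$.

Put $f_0:=1-\sum_{a\ge1}f_a$ and $V:=(\sum_{a\ge0}f_a^*f_a)^{1/2}$. Replacing every $S_n$ by $VS_n$ changes (a), (b) and (d) only by constant factors, and it makes the $f_a$ Hermitian. We make this replacement, conjugating all other objects accordingly. Then
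\[
\Pi_0:=\sum_{a=1}^\ell\Ad(f_a)
\]
is an admissible orthogonal projection of rank $\hat r$.

Let $\pi(k)=\sum_{a\ge1}\pi_a(k)f_a$ be the Hilbert--Schmidt projection of $k$ onto the $*$-algebra $\mathcal Z:=\operatorname{span}\{f_1,\dots,f_\ell\}$. For a CP map $W$ with Kraus operators $k_\xi$, put
\[
e(W):=\sum_\xi\|k_\xi-\pi(k_\xi)\|_2^2,\quad
\mu_a(W):=\sum_\xi|\pi_a(k_\xi)|^2,\quad
|W|^2:=\sum_\xi\|k_\xi\|_2^2 .
\]
These are positive linear functionals of the Choi matrix of $W$.

A \textit{code} for $[m,n]\subset[i,j]$ is a pair of CP maps: $\Psi$, admissible from $i$ to $m$, and $\Xi$, admissible from $n$ to $i$. With $W:=\Xi\hat Z_{n,m}\Psi$, its \textit{error} is $e(W)$ and its \textit{weight} is $\min_a\mu_a(W)^{1/2}$. Its \textit{size} is the maximum of $|\Xi\hat Z_{n,t}|$ and $|\hat Z_{t,m}\Psi|$ over $m\le t\le n$.

By Lemma \ref{lem:idem}, the code $\Psi=\Pi_0$, $\Xi=\Pi_0R_0$ for $[i,j]$ has size $O(1)$, weight $\gtrsim1$, and error at most some $\eta_0>0$ with $\eta_0\to0$.

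\textit{Step 4. Splitting a code.} Consider a code for $[m,n]$ with error $e\le\zeta^4$, where $0<\zeta\le1/10$, and let $m<t<n$. We construct codes for $[m,t]$ and $[t,n]$ such that
\begin{itemize}
\item the two errors add up to at most $(1-\zeta)^{-2}e$;
\item the sizes are at most $(1-\zeta)^{-1}$ times the old size;
\item the weights are at least the old weight minus $O(\zeta)$.
\end{itemize}
Arrange $d^2$ Kraus operators of $\Xi\hat Z_{n,t}$ in a column $u$, and $d^2$ Kraus operators of $\hat Z_{t,m}\Psi$ in a row $v$. The entries of the matrix $M:=uv$ lie in $\cA_{ii}$ and are Kraus operators of $W$. Write $M=M_0+E$, where $M_0$ is obtained by applying $\pi$ to each entry. Then $\|E\|_2^2=e$.

Let $p$ and $q$ be the spectral projections of $M_0M_0^*$ and $M_0^*M_0$ for $(\zeta^2,\infty)$, and let $B:=(pM_0)^+$. These matrices have entries in $\mathcal Z$, and
\[
pM_0=M_0q,\qquad BM_0=q,\qquad M_0B=p,\qquad \|B\|\le1/\zeta .
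\]
The matrices
\[
x:=(1+pEB)^{-1}p,\qquad y:=q(1+BEq)^{-1}
\]
have entries in $\cA_{ii}$ and operator norm at most $(1-\zeta)^{-1}$. Direct multiplication gives
\begin{align*}
xM&=pM_0+(1+pEB)^{-1}pE(1-q),\\
My&=M_0q+(1-p)Eq\,(1+BEq)^{-1}.
\end{align*}
On $[m,t]$ use $\Psi$ and the map with Kraus column $xu$. On $[t,n]$ use $\Xi$ and the map with Kraus row $vy$. The resulting maps $W$ have the entries of $xM$ and of $My$ as Kraus operators.

The error bound follows from $\|pE(1-q)\|_2^2+\|(1-p)Eq\|_2^2\le e$. The size bound follows from the norms of $x$ and $y$. Finally, $\mu_a(W)^{1/2}$ is the Hilbert--Schmidt norm of the scalar matrix that multiplies $f_a$ in $M_0$. Truncation by $p$ lowers this norm by at most $d\zeta$, and the second terms above change it by $O(\zeta^2)$.

\textit{Step 5. Summing the errors.} Fix any subdivision of $[i,j]$ into intervals, called cells. We claim that the cells have codes of size $O(1)$ and weight $\gtrsim1$ whose errors add up to at most $2\eta_0$.

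Consider a piece with cell endpoints $t_0<\dots<t_k$, $k\ge2$, which has a code of error at most $\eta$. Apply Step 4 with $\zeta=(2\eta)^{1/4}$. Splitting at any $t_l$ gives two errors with sum at most $3\eta/2$. Let $l<k$ be the largest index such that $l=0$ or the left error at $t_l$ is at most $3\eta/4$. Then either $l+1=k$, or the right error at $t_{l+1}$ is at most $3\eta/4$.

Split at $t_l$, and then split the right part at $t_{l+1}$, omitting splits at endpoints. On $[t_{l+1},t_k]$, keep the code with the smaller error among the one just obtained and the one from the direct split at $t_{l+1}$. Each of the resulting pieces is a cell or has error at most $3\eta/4$. Their total error is at most $(1-\zeta)^{-4}$ times the error of the original code.

Repeat this for all pieces that are not cells, using $\eta=(3/4)^g\eta_0$ in round $g$. The procedure ends because pieces get shorter. The values of $\zeta$ over all rounds add up to $O(\eta_0^{1/4})\to0$. This proves the claim.

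Three subdivisions suffice to make every $[n-2,n+1]\subset[i,j]$ a cell. These intervals thus have codes of size $O(1)$ and weight $\gtrsim1$, with errors $e_n$ satisfying $\sum_ne_n\le6\eta_0$.

\textit{Step 6. Inversion.} Let $(\Psi,\Xi)$ be the code for $[n-2,n+1]$, and let $Z_n\le Y\le2Z_n$. The map $W_Y:=\Xi\hat Z_{n+1}\hat Y\hat Z_{n-1}\Psi$ lies between $W$ and $2W$. Hence $e(W_Y)\le2e_n$ and $\mu_a:=\mu_a(W_Y)\gtrsim1$. Write its Kraus operators as $k_\xi=\pi(k_\xi)+E_\xi$, and put
\[
g_a:=\mu_a^{-1}\sum_\xi\overline{\pi_a(k_\xi)}\,f_aE_\xi f_a=O(\sqrt{e_n}),\qquad
Q:=\sum_a\mu_a^{-1}\Ad(f_a-g_a).
\]
Expanding to first order in the $E_\xi$ gives
\[
\Pi_0W_Y\Pi_0=\sum_a\mu_a\Ad(f_a+g_a)+O(e_n).
\]
Let $F:=\hat Z_{n-1}\Psi\Pi_0$ and $G:=\Pi_0\Xi\hat Z_{n+1}$, so that $G\hat YF=\Pi_0W_Y\Pi_0$. Since $(f_a\mp g_a)(f_a\pm g_a)=f_a-g_a^2$,
\begin{equation}\label{inv}
QG\hat YF=\Pi_0+O(e_n),\qquad G\hat YFQ=\Pi_0+O(e_n).
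\end{equation}
The map $\hat T:=FQG$ is CP, bounded, and admissible from $n$ to $n-1$. By (\ref{inv}),
\[
(\hat T\hat Y-\id)F=O(e_n),\qquad G(\hat Y\hat T-\id)=O(e_n).
\]

Equation (\ref{inv}) also gives $s_{\hat r}(F)\gtrsim1$. Let $Z'$ be an approximation of $\hat Z_{n-1}$ as in (b). Then $F'':=Z'\Psi\Pi_0$ has $s_{\hat r}(F'')\gtrsim1$, so it has the same range as $Z'$. Thus $Z'=F''(F'')^+Z'$, and
\[
\hat Z_{n-1}=F\cdot O(1)+O(1/\kappa).
\]
The same argument for adjoints gives $\hat Z_{n+1}=O(1)\cdot G+O(1/\kappa)$. By (d), $h_n\lesssim e_n+1/\kappa$ for $i+2\le n\le j-1$. Therefore the sum in (\ref{claim}) is at most $2+O(\eta_0+J/\kappa)=O(1)$. This is the desired contradiction.
\end{proof}

\section{Length of sequences of equivalence classes}

For a $\kappa$-word $w$, let $L_r(w)$ be the maximum of $L(w')$ over the nonempty subwords $w'$ with $s_r(\Gamma_{w'})\ge\kappa^{-3}$. If there are none, put $L_r(w):=0$.

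\begin{lemma}\label{lem:level}
Let $w$ be a $\kappa$-word. If $C,P$ are $\lambda$-regular and $s_r(\Gamma_w)\ge\lambda^{-2}$, then
\begin{equation}\label{level1}
L(P,w,C)\lesssim(1+L_{r+1}(w))\log\lambda .
\end{equation}
If $s_r(\Gamma_w)\ge1/\kappa$, then
\begin{equation}\label{level2}
L(w)\lesssim(1+L_{r+1}(w))\log\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Starting from the first letter, repeatedly cut off the shortest nonempty block whose product has $s_{r+1}<\kappa^{-3}$. A remainder may be left at the end. Each block, and the remainder, has $L\le1+L_{r+1}(w)$.

Absorb the product of the remainder into $P$, which stays $\lambda$-regular. The products $Z_1,\dots,Z_J$ of the blocks have $s_r(Z_{J,0})\ge\lambda^{-2}/\sqrt d\ge\lambda^{-3}$. So Lemma \ref{lem:key} applies to them, and Lemma \ref{lem:block} gives (\ref{level1}).

For (\ref{level2}) we may assume that $w$ has at least three letters. Take its first and last letters as $C$ and $P$, at a cost of at most $2$. The word between them has $s_r\ge1/(d\kappa)\ge\kappa^{-2}$. Apply (\ref{level1}) with $\lambda=\kappa$.
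\end{proof}

\medskip
Fix an integer $D$ with $2\le D\le d^2$, and put
\[
\alpha:=\min\{D-2,\ 4d-6\}.
\]

\begin{lemma}\label{lem:exp}
Let $w$ be a nonempty $\kappa$-word whose letters have rank at most $D$ as linear maps. If $s_3(\Gamma_w)\ge1/\kappa$, then $L(w)\lesssim(\log\kappa)^\alpha$.
\end{lemma}

\begin{proof}
Apply (\ref{level2}) successively for $r=3,\dots,D$, replacing $\kappa$ by $\kappa^3$ at each stage. Since $L_{D+1}=0$, we get the exponent $D-2$.

For the other exponent we use the integer $\nu(\Pi)\le2d-1$ and the constant $\gamma_0$ of Lemma \ref{lem:type}. Put $\gamma:=\min\{1/2,\gamma_0/(d+1)\}$. Say that a word has \textit{type} $\Pi$ if its product is within $\gamma$ of the idempotent channel $\Pi$. If a word of type $\Pi$ has a subword of type $\Pi'$ of larger rank, then $\nu(\Pi')>\nu(\Pi)$ by Lemma \ref{lem:type}. We show by downward induction on $\nu(\Pi)$ that every $\kappa$-word $w'$ of type $\Pi$ satisfies
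\begin{equation}\label{type}
L(w')\lesssim(\log\kappa)^{2(2d-1-\nu(\Pi))+1}.
\end{equation}
Let $r$ be the rank of $\Pi$. The nonzero singular values of an idempotent are at least $1$, so $s_r(\Gamma_{w'})\ge1/2$ and (\ref{level2}) applies. If $\nu(\Pi)=2d-1$, then $r=d^2$ and $L_{r+1}(w')=0$. Otherwise, Lemma \ref{lem:cut2} cuts each subword counted in $L_{r+1}(w')$ into $O(\log\kappa)$ letters and words whose types have larger rank, hence larger $\nu$. The induction hypothesis now gives (\ref{type}).

Finally, Lemma \ref{lem:cut2} cuts $w$ into $O(\log\kappa)$ letters and words whose types have rank at least $3$. Such types have $\nu\ge3$. The resulting exponent is $1+2(2d-4)+1=4d-6$.
\end{proof}

\begin{theorem}\label{th:main}
There is a constant $C_d$ with the following property. Let $\Gamma_1,\dots,\Gamma_N$ be channels on $\cB(\mathbb{C}^d)$ of rank at most $D$ as linear maps, which is no restriction if $D=d^2$. Then, for every set $\Theta$ and every initial family,
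\[
\sum_{n=1}^N\Delta(\cE_{n-1},\cE_n)\le\sum_{n=1}^N\delta_n\le C_d\,(\log2N)^{\alpha}.
\]
\end{theorem}

\begin{proof}
Put $\kappa:=2dN^2$ and replace each $\Gamma_n$ by $(1-1/\kappa)\Gamma_n+\Omega/\kappa$. This changes each $\delta_n$ by at most $4N/\kappa$, and hence the sum by $O(1)$. It preserves ranks, since the rank of a channel is one more than its rank on traceless matrices. We now have a $\kappa$-word.

Let $\chi(\Gamma)$ be the norm of $\Gamma$ on traceless matrices. It is submultiplicative. Cut the word into successive shortest segments with $\chi\le1/2$, the last one possibly incomplete, and number them $k=0,1,\dots$. Let the $k$-th segment start at time $m$, and put $\sigma:=\Gamma_{m,0}(1/d)$. Then
\begin{equation}\label{near}
\Gamma_{m,0}=\sigma\tr+O(2^{-k}).
\end{equation}
Taking for $\Lambda$ a constant channel shows that $\delta_n\lesssim2^{-k}$ for every step of this segment. Put $\lambda:=2^{k+1}d$. The segments with $\lambda>\kappa$ contribute $O(N/\kappa)$ in total, and the last steps of all segments contribute $O(1)$.

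Assume $\lambda\le\kappa$, and let $w$ be the $k$-th segment without its last letter. Then $\chi(\Gamma_w)>1/2$. With respect to the splitting into multiples of $1$ and traceless matrices, $\Gamma_w$ is block triangular with first diagonal entry $1$. Hence $s_1(\Gamma_w)s_2(\Gamma_w)\ge1/2$, and $s_2(\Gamma_w)\ge1/(2\sqrt d)$. The channel $C:=(1-1/\lambda)\id+\Omega/\lambda$ is $\lambda$-regular. By (\ref{level1}) with $r=2$, and Lemma \ref{lem:exp} with $\kappa^3$ in place of $\kappa$,
\begin{equation}\label{seg}
L(C,w,C)\lesssim(k+1)(\log\kappa)^\alpha .
\end{equation}

Consider a letter $\Gamma_n$ of $w$, with past $\Psi:=\Gamma_{n-1,m}C$. Take $R$ and $\epsilon$ as in (\ref{tau}) for the corresponding term of $L(C,w,C)$. The second condition in (\ref{tau}) shows that $R$ does not increase the trace of positive matrices. The first shows that $\Psi':=\Psi-R\Gamma_n\Psi$ satisfies $0\le\Psi'\le\epsilon\Psi$. Choose a state $\omega$ to which $\Psi'(\sigma)$ is proportional. Then
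\[
\Lambda(X):=R(X)+(\tr X-\tr R(X))\,\omega
\]
is a channel, and
\[
\Lambda\Gamma_n\Psi-\Psi=\omega\tr\Psi'(\cdot)-\Psi' .
\]
The right side has norm $O(\epsilon)$ and vanishes at $\sigma$. Compose it with $C^{-1}\Gamma_{m,0}$, which equals $\sigma\tr+O(2^{-k})$ by (\ref{near}). This gives $\delta_n\lesssim2^{-k}\epsilon$. By (\ref{seg}), the total is at most a constant times
\[
1+\sum_{k\ge0}2^{-k}(k+1)(\log\kappa)^\alpha\lesssim(\log2N)^\alpha .
\]
The first inequality of the theorem is (\ref{deltan}).
\end{proof}

\section{Variation of information quantities}

\begin{theorem}\label{th:var}
Consider any infinite quantum Markov process on $\mathbb{C}^d$ and any initial family, and put $\alpha=\min\{d^2-2,4d-6\}$.
\begin{itemize}
\item[(i)] For $0<\varepsilon\le1$, any collection of non-overlapping time intervals $[m,n]$ with $\Delta(\cE_m,\cE_n)\ge\varepsilon$ has $O(\varepsilon^{-1}\log^\alpha(2/\varepsilon))$ members.
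\item[(ii)] For every $p>1$ there is a constant $C_{d,p}$ such that, for all times $t_0<t_1<\cdots$,
\[
\sum_k\Delta(\cE_{t_{k-1}},\cE_{t_k})^p\le C_{d,p}.
\]
\item[(iii)] The sequence $[\cE_n]$ converges with respect to $\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $k$ non-overlapping intervals, multiply together the channels within each interval and within each gap. This yields a process with at most $2k$ steps. By Theorem \ref{th:main}, the $k$ increments add up to $O((\log2k)^\alpha)$. This proves (i). It also shows that the $k$-th largest increment in (ii) is $O(k^{-1}(\log2k)^\alpha)$, which proves (ii).

By (i), the sequence $[\cE_n]$ is Cauchy. The channels $\Gamma_{n,0}$ have a limit point $\Phi$, so $[\cE_n]\to[\Phi(\cE_0)]$.
\end{proof}

\begin{remark}
Part (iii) is the theorem of \cite{Mat}. Now let $I$ be an information quantity that does not increase under channels and is $1$-Lipschitz for $\sup_\theta\|\cdot\|_1$. Then $I(\cE_{n-1})-I(\cE_n)\le\Delta(\cE_{n-1},\cE_n)$. For a fixed $I$ these losses telescope. Theorem \ref{th:main} bounds their sum even when a different $I$, for instance the value of a different decision problem, is chosen at each step.
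\end{remark}

\section{Classical Markov chains}

A stochastic $d\times d$ matrix defines a channel that reads and writes only diagonal entries. Its rank is at most $d$. For families of diagonal states, $\Delta$ equals the classical Le Cam distance, since any channel can be preceded and followed by dephasing.

\begin{theorem}\label{th:classical}
For fixed $d\ge2$, the supremum of $\sum_{n\le N}\Delta(\cE_{n-1},\cE_n)$ over classical chains with $d$ states and over initial families is of exact order $(\log2N)^{d-2}$. Two initial distributions suffice for the lower bound. For $d\ge3$ there is a chain with $\sum_{n=1}^\infty\Delta(\cE_{n-1},\cE_n)=\infty$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{th:main} with $D=d$.

Represent a pair of distributions by the list of vectors $(p_i,q_i)$, omitting zero vectors. For a linear form $\varphi$, the quantity $V_\varphi:=\sum_i\max\{\varphi(p_i,q_i),0\}$ does not increase under a stochastic matrix. Call its decrease the \textit{loss} of the step for $\varphi$. The forms $\varphi$ and $-\varphi$ have the same loss, because $V_\varphi-V_{-\varphi}=\varphi(1,1)$.

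Let $T\ge2$ be a power of two, and put $T_k:=T^{2^{k-1}}$ and $N_k:=T^{2^k-2}$. We prove the following statement by induction on $k\ge1$.

\begin{quote}
There are $N_k$ steps leading from the list $((1,0),(0,1))$ to the list $((1,1))$, such that all lists after the first have at most $k$ vectors. Moreover, there are $t_n\in(0,T_k]$ such that the losses of the steps for the forms $q-t_np$ add up to at least $(\log T)^{k-1}$.
\end{quote}

For $k=1$, merge the two vectors and take $t_1=1$. Assume the statement for $k$. A \textit{transfer} is the following passage from $((1-m,0),(m,1))$ to $((1-m-\varepsilon,0),(m+\varepsilon,1))$. Split $v:=(\varepsilon,0)$ off the first vector, which changes no $V_\varphi$. Then merge $u:=(m,1)$ with $v$ by the $N_k$ given steps, with $u,v$ in place of $(1,0),(0,1)$. The splitting is combined with the first of these steps, so at most $k+1$ states are used.

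With $s:=1/(m+t\varepsilon)$, the form $\varphi=sp-q$ satisfies $\varphi(v)=s\varepsilon$ and $\varphi(u)=-ts\varepsilon$. Hence the losses of a transfer for the forms $q-s_np$, where $s_n:=1/(m+t_n\varepsilon)$, add up to at least
\begin{equation}\label{transfer}
\frac{\varepsilon}{m+T_k\varepsilon}\,(\log T)^{k-1}.
\end{equation}
Take $\varepsilon=T_k^{-2}$ and perform the transfers with $m=j\varepsilon$ for $0\le j<T_k^2$. This takes $T_k^2N_k=N_{k+1}$ steps. For $j\ge1$ we have $s_n\le T_k^2=T_{k+1}$. For $j=0$ we use the form $q-p$ and discard the losses. Since
\[
\sum_{j=1}^{T_k^2-1}\frac1{j+T_k}\ge\log T_k\ge\log T,
\]
the statement holds for $k+1$.

Now take $k=d-1$, $\varepsilon=1/T_k$ and $m\ge1/2$. Then $s_n\le2$, so $V_\varphi$ is $3$-Lipschitz for the larger of the two $\ell^1$ distances. The Le Cam length of a step is therefore at least one third of its loss. By (\ref{transfer}), raising $m$ by a multiple $l$ of $\varepsilon$ produces length at least $l(\log T)^{d-2}/6$.

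Raising $m$ from $1/2$ to $1$ takes at most $T^{2^d}$ steps. Choose the largest $T$ with $T^{2^d}\le N$, and pad with identity steps. This gives the lower bound for large $N$. For bounded $N$, one merging step suffices.

For the last assertion, start from $m=1/2$. In stage $i=1,2,\dots$, raise $m$ by $2^{-i-1}$ using $T=2^{2^i}$. If $d\ge3$, the lengths of the stages are bounded away from zero.
\end{proof}

\section{Discussions}

In each fixed dimension $d\ge3$, the trajectories of quantum Markov processes have uniformly bounded $p$-variation if and only if $p>1$. The worst length of $N$ steps lies between constant multiples of $(\log N)^{d-2}$ and $(\log N)^{\min\{d^2-2,4d-6\}}$. So the exponent grows linearly in $d$, and quantum coherence can raise it by at most a constant factor.

We have not determined whether the exact quantum exponent is $d-2$. In particular, we have not decided whether qubit trajectories have bounded length. The constant $C_d$ comes from compactness and is not explicit. The conjecture of \cite{Mat} on infinite dimensional systems is not addressed here.

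\appendix

\section{Products of matrices}

Let $T_1,\dots,T_J$ be linear maps on a finite dimensional Hilbert space, and suppose that all products $T_{n,m}$, $m\le n$, have norm at most $b$. An interval $[i,j]$ with $i<j$ is a \textit{$\gamma$-return of rank $r$} if there are $s<i$ and $t>j$ such that $F:=T_{i,s}$, $Z:=T_{j,i}$ and $G:=T_{t,j}$ satisfy
\[
\|ZF-F\|\le\gamma,\qquad\|GZ-G\|\le\gamma,\qquad s_r(GZF)\ge\tfrac12b^{1-r}.
\]

\begin{lemma}\label{lem:cut}
If $s_r(T_{J,0})\ge1/\lambda$ with $\lambda\ge2$, then $[0,J]$ can be cut into $O(\log\lambda)$ single steps and $\gamma$-returns of rank $r$. The constant depends only on the dimension, $b$ and $\gamma$.
\end{lemma}

\begin{proof}
Choose an $r$-dimensional subspace on which $T_{J,0}$ is bounded below by $1/\lambda$. Let $v_{n,m}$ be the factor by which $T_{n,m}$ multiplies $r$-dimensional volume on the image of this subspace at time $m$. These factors are multiplicative, they are at most $b^r$, and $v_{J,0}\ge\lambda^{-r}$.

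Cut off successive shortest intervals with $v<1/2$. If there are $M$ of them, then $\lambda^{-r}\le2^{-M}b^r$, so $M=O(\log\lambda)$. Separate the last step from each. All remaining intervals $[s,t]$ have $v_{t,s}\ge1/2$, and hence $s_r(T_{t,s})\ge b^{1-r}/2$.

In such an interval, colour each time $s<n<t$ by the pair $(T_{n,s},T_{t,n})$. Use a partition of the possible pairs into boundedly many sets of diameter at most $\gamma$. Two times of the same colour bound a $\gamma$-return. Starting at $s+1$, go to the last time of the current colour, take one single step, and repeat. Each colour is used at most once.
\end{proof}

\begin{remark}\label{rem:limit}
Suppose $ZF=F$, $GZ=G$, and $\operatorname{rank}Z\le r\le\operatorname{rank}GZF$. Then $F$, $G$, $Z$ and $GF$ all have rank $r$. The map $Z$ is the projection onto the range of $F$ along the kernel of $G$, that is, $Z=F(GF)^+G$.
\end{remark}

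\begin{lemma}\label{lem:cut2}
Let $\gamma>0$ and $\lambda\ge2$. A word $w$ of channels with $s_r(\Gamma_w)\ge1/\lambda$ can be cut into $O_\gamma(\log\lambda)$ pieces. Each piece is a letter, or has a product within $\gamma$ of an idempotent channel of rank at least $r$.
\end{lemma}

\begin{proof}
We use downward induction on $r$, the case $r=d^2+1$ being vacuous. By compactness and Remark \ref{rem:limit}, there is $\gamma'\in(0,1/2)$ with the following property: every $\gamma'$-return of rank $r$ with $s_{r+1}(Z)\le\gamma'$ has $Z$ within $\gamma$ of an idempotent channel of rank $r$. Apply Lemma \ref{lem:cut} with $\gamma'$. The returns with $s_{r+1}(Z)>\gamma'$ are cut into $O_\gamma(1)$ pieces each by the induction hypothesis.
\end{proof}

\section{Idempotent completely positive maps}

We use the Choi--Effros theorem \cite{CE}: the range of a unital CP idempotent on a $C^*$-algebra is unitally completely order isomorphic to a $C^*$-algebra. Apply it to the adjoint of an idempotent channel $\Pi$ on a matrix algebra. This gives an algebra $\mathfrak B=\bigoplus_{a=1}^\ell\cB(\mathbb{C}^{d_a})$ and channels $\Xi$ into $\mathfrak B$ and $\Psi$ out of $\mathfrak B$ with
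\begin{equation}\label{fact}
\Pi=\Psi\Xi,\qquad\Xi\Psi=\id_{\mathfrak B}.
\end{equation}
In particular, $\Pi$ has rank $\sum_ad_a^2$.

\begin{lemma}\label{lem:idem}
Let $\Pi\ne0$ be a CP idempotent on a matrix algebra, not necessarily trace preserving. The span of its Kraus operators contains nonzero idempotents $z_1,\dots,z_\ell$ such that
\begin{itemize}
\item $z_az_b=0$ and $\Ad(z_a)\Pi\Ad(z_b)=0$ for $a\ne b$;
\item $\Ad(z_a)\Pi\Ad(z_a)=c_a\Ad(z_a)$ with $c_a>0$;
\item $\sum_a(\operatorname{rank}z_a)^2=\operatorname{rank}\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H:=\Pi^*(1)$. The Kraus operators of $\Pi$ vanish on $\ker H$, and $\Pi^*(H)=H$. So $\Ad(H^{1/2})\Pi\Ad(H^{-1/2})$ is an idempotent channel on the support of $H$. Factor it as $\Psi_0\Xi_0$ by (\ref{fact}). Then $\Psi:=\Pi\Ad(H^{-1/2})\Psi_0$ and $\Xi:=\Xi_0\Ad(H^{1/2})$ are CP maps satisfying (\ref{fact}) for $\Pi$.

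Let $u$ be a Kraus operator of the $a$-th block of $\Xi$, and $v$ one of the $b$-th block of $\Psi$. Since $\Xi\Psi=\id$, the product $uv$ is a scalar if $a=b$ and zero otherwise. The products $vu$ with $a=b$ are Kraus operators of $\Pi$. For each $a$, choose $u_a,v_a$ in block $a$ with $u_av_a=\beta_a1\ne0$. Then $z_a:=v_au_a/\beta_a$ is an idempotent of rank $d_a$, and the stated relations follow by multiplication.
\end{proof}

\medskip
For each idempotent channel on $\cB(\cH)$, fix a factorization (\ref{fact}), taking the trivial one for the identity. Put $\nu(\Pi):=\sum_a(2d_a-1)$.

\begin{lemma}\label{lem:type}
There is $\gamma_0>0$, depending only on $d$, with the following property. Let $\Pi,\Pi'$ be idempotent channels with $\operatorname{rank}\Pi'>\operatorname{rank}\Pi$, and suppose $\|\Pi-A\Pi'B\|\le\gamma_0$ for some channels $A,B$. Then $\nu(\Pi')>\nu(\Pi)$. In particular, $\nu(\Pi)\le2d-1$, with equality only for $\Pi=\id$.
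\end{lemma}

\begin{proof}
By (\ref{fact}), $\id_{\mathfrak B}$ is within $O(\gamma_0)$ of a composition of channels $\mathfrak B\to\mathfrak B'\to\mathfrak B$. Only finitely many pairs $(\mathfrak B,\mathfrak B')$ occur, and for each pair these compositions form a compact set. So for small $\gamma_0$, some such composition equals $\id_{\mathfrak B}$.

For each block $a$ of $\mathfrak B$, choose a block $b(a)$ of $\mathfrak B'$ and Kraus operators $v_a$ into it and $u_a$ out of it, such that $u_av_a$ is a nonzero scalar. If $a'\ne a$ and $b(a')=b(a)$, then $u_av_{a'}=0$. Hence the ranges of the $v_a$ with $b(a)=b$ are linearly independent, and $\sum_{b(a)=b}d_a\le d_b'$. It follows that
\[
\sum_{b(a)=b}(2d_a-1)\le2d_b'-1 ,
\]
with equality only if there is exactly one such $a$ and $d_a=d'_b$. Equality for all $b$ would make the ranks equal. For the last assertion, take $\Pi'=\id$, $A=\Pi$ and $B=\id$.
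\end{proof}

\end{document}
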